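\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\xj}{\mathbf{x}_j}

\begin{document}

\title{The exact efficiency of data carving after the Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Data carving is known to improve on sample splitting, but not by how much, and the number $n_2$ of held-out observations has been chosen by simulation. We determine the efficiency of carving in sparse linear models with Gaussian design. Suppose that the Lasso, with a penalty of $\lambda$ standard errors, selects $\tilde s$ variables, among them all active ones and a non-negligible share of inactive ones. Then the critical holdout size is $\lambda^2\tilde s^2/n$, which is of smaller order than the selected model itself. Above it, exact conditional confidence intervals coincide to first order with those of an oracle and no longer depend on the split. Below it, they are longer by a factor of order $\lambda\tilde s/\sqrt{n(n_2+1)}$. In the critical window we obtain the limiting length in closed form, together with the power envelope of all exact conditional tests.
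\end{abstract}

\section{Introduction}
We study inference for the coefficients of a high-dimensional linear model after selection by the Lasso. Sample splitting selects on $n_1$ observations and tests on the remaining $n_2$ (Wasserman and Roeder, 2009). Pure post-selection inference uses all observations twice and conditions on the outcome of the selection (Lee et al., 2016). Data carving selects on $n_1$ observations, tests on all $n$, and conditions in the same way (Fithian et al., 2014). Schultheiss, Renaux and B\"uhlmann (2020) repeat carving over many splits to make its conclusions more stable.

\paragraph{The size of the holdout sample.}
A user of carving must choose $n_2$. Held-out observations are lost for selection, while a small holdout leaves the inference exposed to the selection constraints. Schultheiss et al.\ explore this trade-off numerically. In their linear models, carving typically does best with five or ten percent of the data held out, a range in which splitting is of little use. It has been unclear why so little is enough and how the amount should scale with the dimensions.

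We answer both questions. Let $s$ be the number of active variables, $\tilde s$ the number of selected variables, and $\lambda$ the penalty in standard errors. Put
\begin{equation}\label{eq:kappa}
\kappa=c_0\,\frac{\lambda(\tilde s-s)}{\sqrt{n_1(n_2+1)}},\qquad
c_0=\int\frac{\varphi(y)^2}{\Phi(y)}\,dy\approx0.903,
\end{equation}
where $\varphi$ and $\Phi$ are the standard normal density and distribution function. In the limit, the carving interval for an active coefficient is
\[
\frac{\kappa+\sqrt{\kappa^2+4}}{2}
\]
times as long as the interval of an oracle who knows all other coefficients. In sparse problems, $\kappa\to0$ is compatible with $n_2/n\to0$. One can then select on almost all of the data and still obtain fully efficient, exact conditional inference. To first order, there is no trade-off.

\medskip
Most of what is known about interval length concerns the two extremes. Fithian et al.\ (2014) prove that splitting is inadmissible. Kivaranovic and Leeb (2024) show in a Gaussian setting that carving intervals are no longer than splitting intervals, and Rasines and Young (2023) give such a bound for randomized responses. These bounds diverge as the holdout fraction vanishes. Drysdale (2023) observes in simulations that a small holdout brings most of the gain. Panigrahi (2023) treats the validity of carving beyond Gaussian errors.

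Without a holdout, intervals can have infinite expected length (Kivaranovic and Leeb, 2021). Ota (2026) shows that their typical length is inflated by a factor of order $\sqrt n$ in proportional dimensions. The cause is the large number of nearly active selection constraints, which he describes by a Poisson hyperplane process in a space of fixed dimension.

\subsection{Relation to other work and contribution}
The work of Ota is the closest to ours, and we share his picture of the constraints. With a holdout, however, the conditional law lives on a random polytope of growing dimension $n_2+1$, and the interval is determined by one of its marginals. We compute this marginal. This gives the order of the interval length for every holdout size and its exact limit in the critical window (Theorem~\ref{th:length}), the location of the interval and the power envelope (Theorem~\ref{th:power}), and efficiency above the threshold for correlated control variables (Theorem~\ref{th:corr}). To our knowledge, these are the first sharp efficiency results for carving in high dimensions.

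The proof rests on a symmetry: after a rotation, the tested coefficient acts like one more held-out observation. We then use the cavity method for log-concave measures, which goes back to Shcherbina and Tirozzi (2003); see also Talagrand (2011). The constant $c_0$ is familiar from the Bayes-optimal perceptron (Opper and Haussler, 1991; Barbier et al., 2019). The perceptron theorems do not cover our problem, in which the constraints are dependent and only a vanishing fraction of them matter, so we give a direct argument. The change of variables through the Karush--Kuhn--Tucker (KKT) conditions in Lemma~\ref{lem:red} is in the spirit of Zhou (2014).

\section{Methodology for high-dimensional post-selection inference}
\subsection{High-dimensional linear model and selection}
We observe
\[
\mathbf Y=X\boldsymbol\beta+\boldsymbol\epsilon,\qquad \boldsymbol\epsilon\sim\mathcal N(0,\sigma^2I_n),
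\]
with known $\sigma$ and $X\in\mathbb R^{n\times p}$, $p\ge n$. Except in Section~\ref{sec:corr}, the entries of $X$ are i.i.d.\ standard normal and independent of $\boldsymbol\epsilon$. Inference is conditional on $X$. We write $\xj$ for the $j$-th column, $S$ for the support of $\boldsymbol\beta$, and $s=|S|$.

Independently of the data, the rows are divided into a selection sample $(X_1,\mathbf Y_1)$ of size $n_1\ge n/2$ and a holdout sample of size $n_2\ge0$. For a deterministic $\lambda$, let
\begin{equation}\label{eq:lasso}
\widehat{\boldsymbol\beta}=\arg\min_{\mathbf b}\ \tfrac12\|\mathbf Y_1-X_1\mathbf b\|^2+\lambda\sigma\sqrt{n_1}\,\|\mathbf b\|_1 .
\end{equation}
Its support is $\tilde S$, and $\tilde s=|\tilde S|$. The selection event specifies $\tilde S$ and the signs of $\widehat{\boldsymbol\beta}$.

\subsection{Previously proposed methods}
Our benchmark is the oracle interval, which uses all observations and knows every coefficient but $\beta_j$. At level $1-\alpha$, its length is asymptotic to
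\[
L^*=2z_{1-\alpha/2}\,\sigma/\sqrt n .
\]

\paragraph{Sample splitting.}
Least squares on the holdout sample requires $n_2\ge\tilde s$. If $n_2-\tilde s$ is large, its intervals have length about $L^*\sqrt{n/(n_2-\tilde s)}$.

\paragraph{Data carving.}
We take the selected-model view, as Schultheiss et al.\ do for their tests. Let $j\in\tilde S$ and suppose that $\E[\mathbf Y\mid X]$ lies in the span of the selected columns. Given $X$, the selection event and $X_{\tilde S\setminus j}^\top\mathbf Y$, the law of $\xj^\top\mathbf Y$ depends only on the $j$-th coefficient. Let $F^{(b)}$ be its distribution function when this coefficient equals $b$. The carving interval is
\[
\mathrm{CI}_j=\big\{b:\ \alpha/2\le F^{(b)}(\xj^\top\mathbf Y)\le1-\alpha/2\big\},
\]
and $L_j$ denotes its length. Its conditional coverage is exactly $1-\alpha$ whenever $\tilde S\supseteq S$. The one-sided carving test of $\beta_j=b$ rejects if $F^{(b)}(\xj^\top\mathbf Y)>1-\alpha$. For $n_2=0$ we recover pure post-selection inference.

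\section{Theoretical properties}
Limits are taken as $n\to\infty$ with $\alpha\in(0,1)$ fixed. All other quantities may depend on $n$. For constants $c,C>0$, we assume the following.
\begin{enumerate}
\item[(A1)] Penalty: $c\log p\le\lambda^2\le C\log p$.
\item[(A2)] Sparsity: $\P[\tilde s\le k_n]\to1$ for a sequence with $k_n\log^2p=o(n)$.
\item[(A3)] Screening: $\min_{i\in S}|\beta_i|\ge2\lambda\sigma/\sqrt{n_1}$ and $\P[\sign\widehat\beta_i=\sign\beta_i\ \text{for all } i\in S]\to1$.
\item[(A4)] Overselection: $\P[\tilde s\ge(1+c)s]\to1$.
\end{enumerate}
Screening and sparsity conditions also underlie the validity results of Schultheiss et al. Condition (A4) describes penalties that admit false positives, as is usual when screening is the goal. Section~\ref{sec:ex} derives (A2)--(A4) from conditions on the parameters.

\subsection{Length of the carving interval}
Let $\kappa$ be as in \eqref{eq:kappa}, and let
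\[
\rho(\kappa)=\sqrt{1+\kappa^2/4}-\kappa/2
\]
be the positive root of $1-\rho^2=\kappa\rho$.

\begin{theo}\label{th:length}
Assume (A1)--(A4) and let $j\in S$.
\begin{enumerate}
\item[(a)] For any sequence $n_2\ge0$, the ratio $L_j/\{(1+\kappa)L^*\}$ is bounded away from zero and infinity in probability. If $\kappa\to0$ in probability, then $L_j/L^*\to1$ in probability.
\item[(b)] If $n_2\to\infty$, then
\[
L^*/L_j-\rho(\kappa)\to0\quad\text{in probability}.
\]
\end{enumerate}
\end{theo}

For a growing holdout, carving is therefore asymptotically efficient if and only if
\begin{equation}\label{eq:threshold}
\frac{\lambda^2\tilde s^2}{n\,n_2}\to0\quad\text{in probability}.
\end{equation}
By (A1) and (A2), $\lambda^2\tilde s^2/n=o_\P(\tilde s)$. Thus carving can be fully efficient with a holdout so small that least squares on it is not defined. Part (a) with $n_2=0$ shows that pure post-selection inference loses a factor of order $1+\lambda\tilde s/\sqrt n$.

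\subsection{Power and dependence on the split}
Let $Z_n=\xj^\top\boldsymbol\epsilon/(\sigma\|\xj\|)$ be the standardized error of the oracle. It does not depend on the split. We call a test of $\beta_j=b$ \emph{exact} if its rejection probability, given $X$ and the selection event, equals $\alpha$ for every coefficient vector of the selected model with $j$-th entry $b$.

\begin{theo}\label{th:power}
Assume (A1)--(A4), let $j\in S$, and suppose that $\kappa\to\kappa_0<\infty$ in probability. If $\kappa_0>0$, suppose also that $n_2\to\infty$. Write $\rho=\rho(\kappa_0)$.
\begin{enumerate}
\item[(a)] The endpoints of $\mathrm{CI}_j$ are
\[
\beta_j+\frac{\sigma}{\sqrt n}\Big(Z_n+V_n\pm\frac{z_{1-\alpha/2}}{\rho}+o_\P(1)\Big),
\]
where $(Z_n,V_n)$ converges in law to a pair of independent centered normal variables with variances $1$ and $\rho^{-2}-1$.
\item[(b)] Fix $\theta>0$ and consider the hypothesized value $b=\beta_j-\theta\sigma/\sqrt n$. The power of the one-sided carving test tends to $\Phi(\rho\theta-z_{1-\alpha})$. No sequence of exact tests has a larger limiting power.
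\end{enumerate}
\end{theo}

By (b), the loss in the critical window is shared by all exact conditional tests. By (a), the intervals from any fixed number of splits agree to first order when $\kappa_0=0$. For active variables, the ``p-value lottery'' of Meinshausen et al.\ (2009) thus disappears above the threshold.

\subsection{Correlated control variables}\label{sec:corr}
The sufficiency of \eqref{eq:threshold} extends to a randomized treatment with correlated controls.

\begin{theo}\label{th:corr}
Let $\xj$ have i.i.d.\ standard normal entries. Independently of it, let the remaining columns have i.i.d.\ $\mathcal N(0,\Sigma)$ rows, where the eigenvalues of $\Sigma$ lie in $[c,C]$. Leave the $j$-th coefficient unpenalized in \eqref{eq:lasso}, always include it in $\tilde S$, and do not condition on its sign. Let $\lambda\ge1$. Assume that, with probability tending to one, the signs on $S\setminus j$ are recovered and $\tilde s\le k_n$, where $k_n\log p=o(n)$. If $\lambda\tilde s/\sqrt{n(n_2+1)}\to0$ in probability, then the endpoints of $\mathrm{CI}_j$ are
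\[
\beta_j+\frac{\sigma}{\sqrt n}\big(Z_n\pm z_{1-\alpha/2}+o_\P(1)\big).
\]
\end{theo}

\subsection{Sufficient conditions for the assumptions}\label{sec:ex}
\begin{prop}\label{pr:ex}
Assume (A1) and put $k=2p\{1-\Phi(\lambda)\}$. Suppose that $k\to\infty$, $k\log^3p=o(n)$ and $s=O(k)$. Suppose also that, for a sufficiently large constant $C'$,
\[
\min_{i\in S}|\beta_i|\ge C'\sigma\Big(\sqrt{\frac{\log p}{n}}+\frac{k\log p}{n}\Big).
\]
Then (A2)--(A4) hold, and $(\tilde s-s)/k\to1$ in probability.
\end{prop}

For example, if $\lambda^2=2a\log p$ with $0<a<1$, then
\[
\kappa=(1+o_\P(1))\,c_0\sqrt{2/\pi}\ \frac{p^{1-a}}{\sqrt{n_1(n_2+1)}} .
\]
The critical holdout size is $p^{2-2a}/n$. If $p^{1-a}=n^{\gamma}$ with $1/2<\gamma<1$, it equals $n^{2\gamma-1}$, and all three regimes occur. The proofs are in Appendix~\ref{app}.

\section{Numerical illustration}
The numbers in this section are evaluations of the limit in Theorem~\ref{th:length}, not simulations.
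\begin{center}
\begin{tabular}{|l|cccc|}\hline
$n_1(n_2+1)/\{\lambda(\tilde s-s)\}^2$&$0.1$&$1$&$10$&$100$\\\hline
limit of $L_j/L^*$&$3.17$&$1.55$&$1.15$&$1.05$\\\hline
\end{tabular}
\end{center}
An inflation of ten percent corresponds to $n_2\approx22\,\lambda^2(\tilde s-s)^2/n$. Take $n=10{,}000$, $\lambda=3$, $s=20$ and $\tilde s=120$. With two percent of the data held out, the formula gives a factor of $1.10$ for carving, against about $11$ for splitting.

\section{Discussion and conclusions}
The cost of carving is set by the falsely selected variables. Each of them contributes a constraint that is nearly active, and $n_2\gg\lambda^2\tilde s^2/n$ held-out observations suffice to remove the effect of all these constraints. Any holdout between this size and $o(n)$ leaves almost all data for selection and gives oracle inference. This is consistent with the large selection fractions favored in the experiments of Schultheiss et al.

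The results have limits. We assume screening, a known noise level and a deterministic penalty, and the exact constant is proved for independent Gaussian covariates. When $\kappa\to\infty$, we obtain the order of the inflation but not its constant. The power envelope applies to exact tests and does not cover conservative ones. The gain from aggregating several splits inside the critical window remains open.

\appendix
\section{Proofs}\label{app}
Write $N=n_1$. We divide $\mathbf Y$ by $\sigma$ and $X$ by $\sqrt N$, and multiply $\boldsymbol\beta$ by $\sqrt N/\sigma$. The design entries are then $\mathcal N(0,1/N)$, the errors are standard normal, the penalty is $\lambda$, and $|\beta_i|\ge2\lambda$ on $S$. We drop boldface and write $\mu[\psi]=\int\psi\,d\mu$. The constants $c,C$ may change from line to line, and $g$ denotes a standard normal variable.

A density is \emph{strongly log-concave} (SLC) if it equals $e^{-\|x\|^2/2}$ times a log-concave function. We use the following standard facts, the first also after rescaling.
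\begin{enumerate}
\item[(T1)] An SLC law satisfies $\Var\psi\le\E\|\nabla\psi\|^2$, and $\ell$-Lipschitz functions are sub-Gaussian with parameter $\ell$. Reweighting by the exponential of an $\ell$-Lipschitz function changes the law by at most $\ell/2$ in total variation, by the log-Sobolev and Pinsker inequalities (Bakry et al., 2014). Marginals are SLC. On $\mathbb R$, an SLC law is the image of $\mathcal N(0,1)$ under a nondecreasing $1$-Lipschitz map (Caffarelli, 2000).
\item[(T2)] A log-concave density $f$ on $\mathbb R$ with mean $\mu$ and standard deviation $\varsigma$ satisfies $f\le1/\varsigma$ and $f(x)\le C\varsigma^{-1}e^{-c|x-\mu|/\varsigma}$ (Lov\'asz and Vempala, 2007). In particular, the distance between two fixed quantiles is of order $\varsigma$.
\item[(T3)] If two joint laws are at total variation distance $\delta$, their conditional laws are at distance at most $2\delta$ on average.
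\end{enumerate}

\subsection{Reduction to an ideal model}
We condition on column $j$. Rotate the selection sample so that this column vanishes in all its rows but the first. The rotation changes neither the Lasso, nor $X^\top Y$, nor the law of the other columns and the errors.

Call this first row and the holdout rows the \emph{free rows}. There are $d=n_2+1$ of them. On these rows, let $\xi\in\mathbb R^d$ be the errors, $h\in\mathbb R^d$ the entries of column $j$, and $H$ the other columns. Let $w^\top$ be the first row of $H$. We may assume that $h_1\to1$ and $\|h\|^2N/n\to1$. The other $N-1$ rows have design $X^\circ$ and errors $\epsilon^\circ$. Put
\[
e=h/\|h\|,\qquad t=e^\top\xi=Z_n,\qquad \lambda'=\lambda\sign(\beta_j)/h_1 .
\]
If $\widehat\beta_j$ has the sign of $\beta_j$, the KKT condition for $j$ says that the first residual equals $\lambda'$. Then $b=\widehat\beta_{-j}$ satisfies
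\begin{equation}\label{eq:kkt}
X^{\circ\top}\{\epsilon^\circ-X^\circ(b-\beta_{-j})\}+\lambda'w\in\lambda\,\partial\|b\|_1 .
\end{equation}
Conversely, a solution of \eqref{eq:kkt} gives the Lasso if $\beta_j+\{\xi_1-w^\top(b-\beta_{-j})-\lambda'\}/h_1$ has the sign of $\beta_j$. Call this last event $\mathcal J$.

Let $M\supseteq S\setminus j$ with $j\notin M$ and $r=|M|\le k_n$. Let $\zeta\in\{\pm1\}^M$ agree with the signs of $\beta$ on $S\setminus j$. Let $E_{M,\zeta}$ be the event that \eqref{eq:kkt} has a solution with support $M$ and signs $\zeta$, with strict inequalities off $M$. Such a solution is the unique minimizer of a convex function, so these events are disjoint. The Lasso is almost surely unique and has strict inactive constraints (Tibshirani, 2013). Hence, by (A2) and (A3), one of the events $E_{M,\zeta}\cap\mathcal J$ occurs with probability tending to one. It is then the selection event, and $\tilde s=r+1$.

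On $E_{M,\zeta}$, put $D=\operatorname{diag}(\zeta)$ and
\[
G=X_M^{\circ\top}X_M^\circ,\qquad \Delta=b_M-\beta_M,\qquad u=Db_M,\qquad q=\lambda\zeta-\lambda'w_M .
\]
The active part of \eqref{eq:kkt} reads $X_M^{\circ\top}\epsilon^\circ=G\Delta+q$. Given $X$, the nuisance statistic $X_M^\top Y$ is therefore equivalent to
\[
v=u+A\xi,\qquad A=DG^{-1}H_M^\top .
\]
The inactive part involves $\epsilon^\circ$ only through its projection $P_M^\perp\epsilon^\circ$ off the columns of $X_M^\circ$. Given $X$ and $E_{M,\zeta}$, the vector $u$ is thus independent of $\xi$, with density proportional to $p(u)\exp(\lambda'w_M^\top\Delta)$. Here
\[
p(u)\propto\exp\big(-\tfrac12\Delta^\top G\Delta-\lambda\zeta^\top\Delta\big)\,\ind\{u>0\},\qquad\Delta=Du-\beta_M .
\]

Let $f$ be the true conditional density of $t$ given $X$, $v$ and the selection event. It is SLC, because $\mathcal J$ is a half-space in $\xi$ for fixed $v$. The carving family is $f_\theta(t)\propto e^{\theta t}f(t)$, where $\theta$ corresponds to the coefficient value $\beta_j+\theta/\|h\|$. With $F_\theta$ its distribution function, put
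\begin{equation}\label{eq:I}
I=\{\theta:\alpha/2\le F_\theta(t)\le1-\alpha/2\}.
\quad\text{Then}\quad L_j/L^*=(1+o(1))\,|I|/(2z_{1-\alpha/2}).
\end{equation}

Given $(M,\zeta,G)$, the \emph{ideal model} has independent $u\sim p$, $\xi\sim\mathcal N(0,I_d)$, and $H_M$ with i.i.d.\ $\mathcal N(0,1/N)$ entries. In it, the law of $\xi$ given $(A,v)$ is the SLC law
\[
\pi(x)\propto e^{-\|x\|^2/2}\,p(v-Ax).
\]
Let $\pi_e$ be the law of $e^\top x$ under $\pi$.

\begin{lemm}\label{lem:red}
The conditional law of $(u,H_M,\xi)$ given $(M,\zeta,G)$ differs from the ideal model by $o_\P(1)$ in total variation. The same holds for $f$ and $\pi_e$.
\end{lemm}
\begin{proof}
A union bound over $M$ shows that, with probability tending to one,
\[
\|G-I\|\le\eta:=C\sqrt{k_n\log p/N},\qquad\|w_M\|\le\eta,\qquad\|P_M\epsilon^\circ\|^2\le Ck_n\log p .
\]
Then $\|\Delta\|\le C\lambda\sqrt{k_n}$ and $\|P_M^\perp\epsilon^\circ\|^2\ge N/2$ with probability tending to one. The events $E_{M,\zeta}$ involve neither $\xi$ nor the holdout rows, so only $(u,w_M)$ needs attention.

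Fix $(M,\zeta)$ and let
\[
\mathcal R=\|\epsilon^\circ-X_M^\circ\Delta\|^2=\|P_M^\perp\epsilon^\circ\|^2+q^\top G^{-1}q .
\]
The columns outside $M\cup\{j\}$ are independent Gaussian vectors. Given everything else, the probability that they satisfy \eqref{eq:kkt} therefore depends only on $\mathcal R$.

Before selection and given $(G,w_M)$, the variables $X_M^{\circ\top}\epsilon^\circ\sim\mathcal N(0,G)$ and $\|P_M^\perp\epsilon^\circ\|^2\sim\chi^2_{N-1-r}$ are independent. Change variables to $(u,\mathcal R)$. The Jacobian does not involve $w_M$, and the factors $\exp(\pm q^\top G^{-1}q/2)$ in the two densities cancel. So the density of $w_M$ given $(M,\zeta,G,u,\mathcal R)$ is proportional to $\exp\{-N\|w_M\|^2/2+\mathcal L(w_M)\}$, where
\[
\mathcal L(w_M)=\lambda'w_M^\top\Delta+\tfrac{N-r-3}{2}\log\big(\mathcal R-q^\top G^{-1}q\big)_+ .
\]
On the unit ball, $q^\top G^{-1}q\le C\lambda^2k_n=o(N)$ while $\mathcal R\ge N/2$. Hence $\mathcal L$ has Lipschitz constant at most $C\lambda^2\sqrt{k_n}=o(\sqrt N)$ there. The unit ball has mass $1-o_\P(1)$ under this conditional law and under $\mathcal N(0,I/N)$. By (T1), $w_M$ is thus asymptotically $\mathcal N(0,I/N)$ and independent of $(M,\zeta,G,u)$, in total variation.

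Next, given $(M,\zeta,G,w_M)$, the law of $u$ is $p$ reweighted by a linear exponent with slope $|\lambda'|\|w_M\|\le C\lambda\eta\to0$. By (T1), the law of $u$ given $(M,\zeta,G)$ is asymptotically $p$. This proves the first claim.

The law of $\xi$ given $X$, $v$ and $E_{M,\zeta}$ depends on $X$ only through $(G,A)$. By (T3), it is within $o_\P(1)$ of $\pi$. The event $\mathcal J$ has conditional probability $1-o_\P(1)$, so conditioning on it changes this law by $o_\P(1)$.
\end{proof}

From now on we work in the ideal model along a deterministic sequence $(M,\zeta,G)$ with $\|G-I\|\le\eta\to0$ and $\lambda^2r/N\to0$. By (A4), we may assume $\tilde s-s\le r\le C(\tilde s-s)$, so that $\kappa$ is of order $\lambda r/\sqrt{Nd}$. Let $\bar x$ and $\Gamma$ be the mean and covariance of $\pi$, and put
\[
m=\tr\Gamma/d\in[0,1],\qquad \tau=\sqrt{d/N},\qquad Q=DGD .
\]
The columns of $A$ are independent $\mathcal N(0,Q^{-2}/N)$ vectors. Its rows $a_k^\top$ satisfy $\E\|a_k\|^2\le C\tau^2$.

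\subsection{The selection constraints}
Given $u_{-k}$, the slack $u_k$ has density proportional to $\exp(-\ell_ky-G_{kk}y^2/2)$ on $y>0$, where
\[
\ell_k=\lambda-G_{kk}|\beta_k|+\iota_k,\qquad\iota_k=\zeta_k\sum_{l\ne k}G_{kl}\Delta_l .
\]
This density is at most $C(1+\ell_k^+)$. Its value $\vartheta_k(\ell_k)$ at zero is a rescaled normal hazard rate. So $\vartheta_k$ is $1$-Lipschitz and $\ell^+\le\vartheta_k(\ell)\le\ell^++C$. Let $\nu_k=\E\vartheta_k(\ell_k)$ be the marginal density of $u_k$ at zero. Call $k$ \emph{regular} if $\beta_k=0$ and $\E|\iota_k|\le\lambda/2$.

\begin{lemm}\label{lem:walls}
We have $\sum_k(1+\E\ell_k^+)\le C\lambda r$. There are $\tilde s-s-o(r)$ regular indices, and
\[
\sum_{k\text{ regular}}\nu_k=\lambda(\tilde s-s)+o(\lambda r),\qquad\sum_{k\text{ not regular}}\nu_k=o(\lambda r).
\]
For regular $k$, the variable $\ell_k$ has mean in $[\lambda/2,3\lambda/2]$ and is sub-Gaussian with parameter $C\eta$.
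\end{lemm}
\begin{proof}
Integration by parts in $u_k$ gives $\E[\Delta_k(G\Delta+\lambda\zeta)_k]=1-|\beta_k|\nu_k\le1$. Summing over $k$ yields $\E\|\Delta\|^2\le C\lambda^2r$. Therefore
\[
\sum_k\E|\iota_k|\le C\|G-\operatorname{diag}G\|\,\lambda r\le C\eta\lambda r .
\]
This gives the first bound and the number of regular indices. If $\beta_k\neq0$, then $\lambda-G_{kk}|\beta_k|\le0$, so $\nu_k\le C+\E|\iota_k|$. If $\beta_k=0$, then $|\nu_k-\lambda|\le C+\E|\iota_k|$. The two sums follow since $\lambda\to\infty$. The last claim follows from (T1).
\end{proof}

Under $\pi$, let $u_k(x)=v_k-a_k^\top x\ge0$ have mean $\bar u_k$ and density $\omega_k$ at zero. On its support, $-\log\pi$ is quadratic with Hessian $K=I+A^\top QA$.

\begin{lemm}\label{lem:id}
We have
\begin{equation}\label{eq:id}
1-m=\frac1d\sum_k\omega_k\bar u_k+\delta_n,\qquad \delta_n\ge0,\quad\E\delta_n\le Cr/N .
\end{equation}
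For every $R\ge0$,
\begin{equation}\label{eq:ui}
\E\big[\omega_k\bar u_k\ind\{\bar u_k>R\tau\}\big]\le C\tau\,(1+\E\ell_k^+)/(1+R).
\end{equation}
Consequently, $1-\E m\le C\lambda r/\sqrt{Nd}+Cr/N$.
\end{lemm}
\begin{proof}
Apply the divergence theorem to $\pi(x)(x-\bar x)$ on the polyhedron $\{Ax\le v\}$. On facet $k$, the outer normal component of $x-\bar x$ is $\bar u_k/\|a_k\|$, and the surface integral of $\pi$ is $\|a_k\|\omega_k$. Hence $d-\tr(K\Gamma)=\sum_k\omega_k\bar u_k$. Since $\Gamma\preceq I$, we have $0\le\tr\{(K-I)\Gamma\}\le\tr(K-I)$, and the last trace has mean at most $Cdr/N$. This proves \eqref{eq:id}.

The standard deviation of $u_k(x)$ is at most $\|a_k\|$. So (T2) gives $\omega_k\bar u_k\le C\exp(-2c\bar u_k/\|a_k\|)$. On $\{\bar u_k>R\tau\}$, Jensen's inequality bounds this by
\[
Ce^{-cR\tau/\|a_k\|}\,\pi\big[e^{-cu_k(x)/\|a_k\|}\big].
\]
Since $\xi$ is a draw from $\pi$, the last factor has conditional mean $\E[e^{-cu_k/\|a_k\|}\mid A]\le C\|a_k\|(1+\E\ell_k^+)$. Finally, $\E[\|a_k\|e^{-cR\tau/\|a_k\|}]\le C\tau/(1+R)$. This proves \eqref{eq:ui}. The consequence follows with $R=0$ and Lemma~\ref{lem:walls}.
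\end{proof}

\subsection{The order of the conditional variance}
\begin{lemm}\label{lem:order}
If $\kappa\to\kappa_0\in(0,\infty]$, then $(1+\kappa)^2m$ is bounded away from zero and infinity in probability.
\end{lemm}
\begin{proof}
Here $d\le C\lambda^2r^2/N=o(r)$. So $K\preceq2I$ with probability tending to one.

\emph{Lower bound.} Write $1/\pi(\xi)=\int\pi(\xi+\delta)/\pi(\xi)\,d\delta$ and restrict the integral to the symmetric set $\{|a_k^\top\delta|<u_k\text{ for all }k\}$. By symmetry, dropping the linear term of the exponent decreases the integral. \v{S}id\'ak's (1967) inequality states that the centered Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. With $\varsigma=1/(2+\kappa)$, it gives
\[
1/\pi(\xi)\ge(c\varsigma)^d\prod_k\P_g\big[\varsigma\|a_k\||g|<u_k\big].
\]
The function $y\mapsto-\log\P[|g|<y]$ is integrable on $(0,\infty)$, and the density of $u_k$ is at most $C(1+\E\ell_k^+)$. So the negative logarithm of the product has mean at most $C\varsigma\tau\lambda r\le Cd$. Hence $\pi(\xi)^{1/d}=O_\P(1+\kappa)$.

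If $m\le\varepsilon^2/(1+\kappa)^2$, then $\pi$ gives mass at least $1-\varepsilon$ to a ball of radius $\sqrt{\varepsilon d}/(1+\kappa)$. This ball has volume at most $\{C\sqrt\varepsilon/(1+\kappa)\}^d$. Since $\xi$ is a draw from $\pi$, for every $B>0$,
\[
\P\big[m\le\varepsilon^2/(1+\kappa)^2,\ \pi(\xi)^{1/d}\le B(1+\kappa)\big]\le\varepsilon+(CB\sqrt\varepsilon)^d .
\]
Take $B$ large and then $\varepsilon$ small.

\emph{Upper bound.} Since $m\le1$, we may assume $\kappa\to\infty$. Fix a large $B$ and put $u_0=Bd/(\lambda r)$, so that $\lambda u_0\to0$. Let $T$ be the set of regular $k$ with $u_k\le u_0$.

Given the other slacks, one or two regular slacks have a truncated Gaussian law with bounded quadratic coefficients. By Lemma~\ref{lem:walls}, its linear coefficients equal $\E\ell_k+o(1)$ up to sub-Gaussian errors with parameter $C\eta$. As $\lambda\to\infty$, we obtain, uniformly in regular $k\ne l$,
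\[
\P[k\in T]=(1+o(1))\,u_0\E\ell_k,\qquad\P[k,l\in T]=(1+o(1))\,u_0^2\,\E\ell_k\,\E\ell_l .
\]
By Chebyshev's inequality, $|T|\ge cBd$ with probability at least $1-C/B-o(1)$.

The matrix $A$ is independent of $T$. Given $T$, we have $A_T=\{(Q^{-2})_{TT}\}^{1/2}A^0/\sqrt N$ with a standard Gaussian matrix $A^0$, and the first factor is $I+o(1)$ in operator norm. For a fixed unit vector $\delta$, the norm of the positive part $(A^0\delta)^+$ concentrates around $\sqrt{|T|/2}$, and $\|A^0\|\le3\sqrt{|T|}$ with high probability. A net argument shows that, if $B$ is large, with probability at least $1-Ce^{-c|T|}$,
\[
\|(A_T\delta)^+\|\ge\tfrac15\sqrt{|T|/N}\,\|\delta\|\qquad\text{for all }\delta\in\mathbb R^d .
\]
Every $x$ in the support of $\pi$ has $a_k^\top(x-\xi)\le u_0$ for $k\in T$. Thus $\|x-\xi\|\le5u_0\sqrt N\le CB\sqrt d/\kappa$, and $m\le CB^2/\kappa^2$.
\end{proof}

\subsection{The conditional variance in the critical window}
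We need a version of the projection theorem of Diaconis and Freedman (1984).

\begin{lemm}\label{lem:proj}
Let $\mu$ be SLC on $\mathbb R^d$, with mean $\bar x$ and covariance of trace $dm$. Let $\gamma\sim\mathcal N(0,I_d)$. As $d\to\infty$, the $1$-Wasserstein distance between $\mathcal N(0,m)$ and the law of $\gamma^\top(x-\bar x)/\sqrt d$ under $\mu$ tends to zero in probability, uniformly in $\mu$.
\end{lemm}
\begin{proof}
Let $x,x'$ be independent draws from $\mu$. By (T1), $\Var\|x-\bar x\|^2\le4d$ and $\E[\{(x-\bar x)^\top(x'-\bar x)\}^2]\le d$. Let $\widehat\mu(y)$ be the characteristic function of the projection. Integrating over $\gamma$ first gives $\E\widehat\mu(y)=e^{-my^2/2}+o(1)$ and $\E|\widehat\mu(y)|^2=e^{-my^2}+o(1)$. So $\widehat\mu(y)-e^{-my^2/2}\to0$ in probability. The second moment of the projection has mean at most one, which upgrades weak convergence to Wasserstein convergence.
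\end{proof}

\begin{lemm}\label{lem:fix}
If $d\to\infty$ and $\kappa\to\kappa_0\in(0,\infty)$, then $m\to\rho(\kappa_0)^2$ in probability.
\end{lemm}
\begin{proof}
Here $\lambda\tau\le C\lambda^2r/N\to0$. All estimates below are uniform over regular $k$.

\emph{Step 1: conditioning on an active constraint.}
Let $\P^k$ be the ideal model with $u$ conditioned on $u_k=0$. The number $\omega_k$ is the density of $u_k$ at zero given $(A,v)$, and $\nu_k$ is its marginal density at zero. By Bayes' formula, for every bounded $\Psi$,
\begin{equation}\label{eq:palm}
\E[\omega_k\Psi(A,v)]=\nu_k\,\E^k[\Psi(A,v)] .
\end{equation}
The law of $u_{-k}$ under $\P^k$ has density $\vartheta_k(\ell_k)/\nu_k$ with respect to its law under $\P$. By Lemma~\ref{lem:walls}, the two laws are at total variation distance $O(\eta/\lambda)$.

\emph{Step 2: removing the constraint.}
Under $\P^k$, the law of $\xi$ given $(A,v_{-k})$ is the SLC law
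\[
\pi^k(x)\propto e^{-\|x\|^2/2}\,p(0,\,v_{-k}-A_{-k}x),
\]
which does not involve $a_k$. Let $\bar x^k$ be its mean and $dm^k$ the trace of its covariance. Put $y(x)=a_k^\top(\xi-x)$. Let $\ell_k(x)$ be $\ell_k$ evaluated at $v_{-k}-A_{-k}x$, and let $\bar\ell=\pi^k[\ell_k(x)]$.

Keep $(A,\xi,u_{-k})$ distributed as under $\P^k$, but give the $k$-th slack any value $u_k\ge0$ that is $O_\P(1)$. The resulting $\pi$ is proportional to $\pi^k(x)\,\ind\{u_k+y(x)>0\}\,\Omega(x)$, where
\[
\log\Omega(x)=-\{\ell_k(x)-\bar\ell\}u_k-\{\ell_k(x)+G_{kk}u_k\}y(x)-G_{kk}y(x)^2/2 .
\]
The affine functions $\ell_k(x)$ and $y(x)$ have gradients of norm $O_\P(\tau)$. Since $\xi$ is a draw from $\pi^k$, we have $\pi^k[y]=O_\P(\tau)$ and $\bar\ell=O_\P(\lambda)$. So $\log\Omega$ is a quadratic polynomial, with coefficients $O_\P(\lambda\tau)$, in two variables that are sub-Gaussian under $\pi^k$ with parameter $O_\P(1)$. Hence
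\begin{equation}\label{eq:omega}
\pi^k[(\Omega-1)^2]\to0\quad\text{in probability}.
\end{equation}
Moreover, $U=\pi^k[\ind\{y>0\}]$ is uniform on $(0,1)$ given $(A,v_{-k})$, again because $\xi$ is a draw from $\pi^k$. It follows that the density of $\pi$ with respect to $\pi^k$ has $L^2(\pi^k)$-norm $O_\P(1)$. By the Cauchy--Schwarz inequality and (T1),
\[
\|\bar x-\bar x^k\|=O_\P(1),\qquad\pi[\|x-\bar x^k\|^2]-dm^k=O_\P(\sqrt d).
\]
Therefore $m-m^k\to0$ in probability.

We apply this twice. With $u_k=0$, it shows that $m=m^k+o_\P(1)$ under $\P^k$. With $u_k$ drawn from its conditional law given $u_{-k}$, Step 1 shows that the joint law is asymptotically $\P$. So the law of $m^k$ under $\P^k$ and the law of $m$ under $\P$ merge weakly.

\emph{Step 3: the mean slack.}
Since $Q^{-2}=I+o(1)$, Gaussian regression of $a_k$ on $A_{-k}$ gives
\[
a_k=a_k^\circ+(1+o(1))\,\tau\gamma/\sqrt d .
\]
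Here $a_k^\circ$ is a function of $A_{-k}$ with $\|a_k^\circ\|=o_\P(\tau)$, and $\gamma$ is standard normal and independent of $\pi^k$. Under $\pi^k$, the variance of $a_k^{\circ\top}x$ is at most $\|a_k^\circ\|^2$. Let $J$ be the quantile function of $a_k^\top(x-\bar x^k)/\tau$ under $\pi^k$. By Lemma~\ref{lem:proj},
\[
\int_0^1\big|J-\sqrt{m^k}\,\Phi^{-1}\big|\to0\quad\text{in probability}.
\]
The variable $g=\Phi^{-1}(U)$ is standard normal and independent of $(J,m^k)$, and $a_k^\top(\xi-\bar x^k)/\tau=J(U)$. Hence
\[
\pi^k[y^+]/\tau=\int_0^U\{J(U)-J(z)\}\,dz=\sqrt{m^k}\,\{g\Phi(g)+\varphi(g)\}+o_\P(1).
\]
Under $\P^k$, we have $\bar u_k=\pi^k[y^+\Omega]/\pi^k[\ind\{y>0\}\Omega]$. With \eqref{eq:omega} and $\pi^k[y^2]=O_\P(\tau^2)$, this gives
\begin{equation}\label{eq:slack}
\bar u_k/\tau=\sqrt{m^k}\,\chi(g)+o_\P(1),\qquad\chi(g)=g+\varphi(g)/\Phi(g)>0 .
\end{equation}
Note that $\E\chi(g)=c_0$.

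\emph{Step 4: summation.}
Let $\psi$ be continuous on $[0,1]$ and fix $R$. By \eqref{eq:palm}, \eqref{eq:slack} and Step 2,
\[
\E\big[\psi(m)\,\omega_k\min(\bar u_k,R\tau)\big]=\nu_k\tau\Big(\E\big[\psi(m)\min\{\sqrt m\,\chi(g),R\}\big]+o(1)\Big),
\]
with $g$ independent of $m$ on the right. Sum over regular $k$ and divide by $d$. By Lemma~\ref{lem:walls},
\[
\frac\tau d\sum_{k\text{ regular}}\nu_k\to\frac{\kappa_0}{c_0}.
\]
Since $\E\omega_k=\nu_k$, the other indices contribute $o(1)$ to the truncated sum. By \eqref{eq:ui}, removing the truncation changes the total by at most $C/R$. Let $n\to\infty$ and then $R\to\infty$. Then \eqref{eq:id} yields
\[
\E\big[\psi(m)\,(1-m-\kappa_0\sqrt m)\big]\to0 .
\]
Choose $\psi(m)=1-m-\kappa_0\sqrt m$. This function is strictly decreasing and vanishes at $\rho(\kappa_0)^2$, which proves the lemma.
\end{proof}

\subsection{From the conditional variance to intervals}
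\begin{lemm}\label{lem:ci}
Let $f$ be SLC on $\mathbb R$, and define $I$ by \eqref{eq:I}.
\begin{enumerate}
\item[(i)] If $f$ has standard deviation $\varsigma$ and $t$ is a draw from $f$, then $\varsigma|I|$ is bounded away from zero and infinity in probability, uniformly in $f$.
\item[(ii)] Suppose that along a sequence $f(\cdot+\bar t)$ converges weakly to $\mathcal N(0,\rho^2)$ with $\rho>0$, and that $t-\bar t$ is bounded. Then $F_\theta(t)-\Phi\{(t-\bar t-\theta\rho^2)/\rho\}\to0$ locally uniformly in $\theta$. The endpoints of $I$ are $(t-\bar t)/\rho^2\pm z_{1-\alpha/2}/\rho+o(1)$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) We have $f_\theta(t)/F_\theta(t)\ge f(t)$ for $\theta\ge0$, and $f_\theta(t)/\{1-F_\theta(t)\}\ge f(t)$ for $\theta\le0$. So $f_\theta(t)\ge\alpha f(t)/2$ on $I$. By (T2), the standard deviation of $f_\theta$ is then at most $2/\{\alpha f(t)\}$. The derivative $\partial_\theta F_\theta(t)$ is a covariance with an indicator, so its modulus is at most $1/\{\alpha f(t)\}$. Since $F_\theta(t)$ changes by $1-\alpha$ over $I$, we get $|I|\ge\alpha(1-\alpha)f(t)$. Also $\P[\varsigma f(t)\le\varepsilon]\le2B\varepsilon+B^{-2}$ for every $B$. This gives the lower bound.

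With probability $1-2\varepsilon$, we have $\varepsilon\le F_0(t)\le1-\varepsilon$. As $f\le1/\varsigma$, there is then mass at least $\varepsilon/2$ above $t+\varepsilon\varsigma/2$. Hence $F_\theta(t)\le(2/\varepsilon)e^{-\theta\varepsilon\varsigma/2}$ for $\theta>0$. A symmetric bound holds for $\theta<0$, which gives the upper bound.

(ii) By (T1), exponential functions are uniformly integrable under the recentered densities. The tilted laws therefore converge to $\mathcal N(\theta\rho^2,\rho^2)$. Monotonicity of $F_\theta(t)$ in $\theta$ gives both claims.
\end{proof}

\paragraph{Proof of Theorem \ref{th:length}}
By Lemma~\ref{lem:red} and a subsequence argument, it suffices to treat sequences $(M,\zeta,G)$ along which $\kappa\to\kappa_0\in[0,\infty]$. The ideal model is invariant under rotations of $\mathbb R^d$. We may therefore take $e=\gamma/\|\gamma\|$, with $\gamma$ standard normal and independent of $\pi$. In particular, $\E[\Var\pi_e\mid\pi]=m$.

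Let $\kappa_0=0$. By Lemma~\ref{lem:id}, $\E m\to1$, so $\Var\pi_e\to1$ in probability. Write $\pi_e$ as the law of $\phi(g)$, with $\phi$ nondecreasing and $1$-Lipschitz. Expressing variances through two independent copies of $g$ gives $\Var\{g-\phi(g)\}\le1-\Var\phi(g)$. So the centered law $\pi_e$ converges to $\mathcal N(0,1)$ in probability. By Lemma~\ref{lem:red}, so does $f$ with the same centering. Lemma~\ref{lem:ci}(ii) and \eqref{eq:I} give $L_j/L^*\to1$.

Let $\kappa_0>0$. A Chernoff bound gives $\P[\gamma^\top\Gamma\gamma\le\varepsilon\tr\Gamma\mid\pi]\le C\sqrt\varepsilon$. Hence $\Var\pi_e/m$ is bounded away from zero and infinity in probability. By Lemma~\ref{lem:order}, the standard deviation of $\pi_e$ is of exact order $1/(1+\kappa)$ in probability. By Lemma~\ref{lem:red} and the quantile statement in (T2), the same holds for $f$. Lemma~\ref{lem:ci}(i) completes the proof of (a).

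For (b), the cases $\kappa_0=0$ and $\kappa_0=\infty$ follow from (a). If $0<\kappa_0<\infty$ and $d\to\infty$, then Lemmas~\ref{lem:proj} and~\ref{lem:fix} show that the centered law $\pi_e$ converges to $\mathcal N(0,\rho(\kappa_0)^2)$ in probability. Now apply Lemma~\ref{lem:red}, Lemma~\ref{lem:ci}(ii) and \eqref{eq:I}.\qed

\paragraph{Proof of Theorem \ref{th:power}}
Let $\bar t$ be the mean of $\pi_e$. By the previous proof, the conditional law of $t-\bar t$ converges to $\mathcal N(0,\rho^2)$, so $t-\bar t$ is asymptotically independent of $\bar t$. Since $t$ is standard normal, characteristic functions show that $\bar t$ converges in law to $\mathcal N(0,1-\rho^2)$. Put $V_n=(t-\bar t)/\rho^2-t$. Then $(t,V_n)$ is asymptotically normal with zero covariance, and the limiting variance of $V_n$ is $\rho^{-2}-1$. Lemma~\ref{lem:ci}(ii) gives (a).

In (b), the hypothesized value corresponds to the tilt $-\theta+o(1)$. By Lemma~\ref{lem:ci}(ii), the test rejects when $(t-\bar t)/\rho+\rho\theta>z_{1-\alpha}+o_\P(1)$, which gives the limiting power. Given $X$ and the selection event, the selected model is a full exponential family. By completeness of $X_{\tilde S\setminus j}^\top Y$ under the null hypothesis, an exact test has conditional level $\alpha$ given this statistic. The Neyman--Pearson lemma shows that its power is at most that of the carving test (Lehmann and Romano, 2005, Chapter 4; Fithian et al., 2014). This comparison applies whenever $\tilde S\supseteq S$, an event with probability tending to one.\qed

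\paragraph{Proof of Theorem \ref{th:corr}}
The same reduction applies with $\lambda'=0$ and without the event $\mathcal J$. The events $E_{M,\zeta}$ no longer involve $w$. So the ideal model holds exactly, with i.i.d.\ $\mathcal N(0,\Sigma_{MM}/N)$ rows of $H_M$, and $f=\pi_e$. With probability tending to one, the eigenvalues of $G$ are bounded away from zero and infinity. The first bound of Lemma~\ref{lem:walls} and the proof of Lemma~\ref{lem:id} use only these eigenvalue bounds, the correct signs, and $\lambda\ge1$. Hence $\E m\to1$. The model is still rotation invariant, so the arguments for $\kappa_0=0$ in the last two proofs apply.\qed

\paragraph{Proof of Proposition \ref{pr:ex}}
We use a contraction argument of the kind given by Blumensath and Davies (2009). Let $W=I-X_1^\top X_1$, $z=X_1^\top\epsilon_1$ and $\eta=C\sqrt{k\log p/N}$. With probability tending to one, $\|(Wx)_T\|\le\eta\|x\|$ whenever $T$ and the support of $x$ have at most $2(s+2k)$ elements.

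Since $\eta\lambda^2\to0$, we can choose $\delta$ with $\eta\lambda\ll\delta\ll1/\lambda$. Given $\epsilon_1$, the $z_i$ are i.i.d.\ centered normal with variance $1+O_\P(N^{-1/2})$. So $\|z\|_\infty\le C\lambda$ with probability tending to one. For either sign, the number of $i\notin S$ with $|z_i|>\lambda\pm\delta$ is $k(1+o_\P(1))$.

Let $\mathcal T(b)$ be the soft thresholding at $\lambda$ of $\beta+z+W(b-\beta)$. Its fixed points are the Lasso solutions. For a large constant $B$, let $\mathcal B$ be the closed set of vectors $b$ with at most $2k$ nonzero entries outside $S$ and $\|b-\beta\|\le B\lambda\sqrt k$.

For $b\in\mathcal B$, at most $(\eta B\lambda/\delta)^2k=o(k)$ entries of $W(b-\beta)$ exceed $\delta$ in modulus. Thus $\mathcal T(b)$ has $k(1+o_\P(1))$ nonzero entries outside $S$, and
\[
\|\mathcal T(b)-\beta\|\le C\lambda\sqrt k+\eta\|b-\beta\| .
\]
So $\mathcal T$ maps $\mathcal B$ into itself. It is a contraction there, with factor $\eta$. Its fixed point is $\widehat\beta$, which proves $(\tilde s-s)/k\to1$, (A2) and (A4). Finally,
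\[
\|\widehat\beta-\beta\|_\infty\le\lambda+\|z\|_\infty+\eta B\lambda\sqrt k\le C\big(\sqrt{\log p}+k\log p/\sqrt N\big).
\]
Together with the assumed signal strength, this gives (A3).\qed

\end{document}
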